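# The Complexity of Consistent Query Answering under Primary Keys and Unary Foreign Keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consistent query answering asks whether a query is true in every repair of an inconsistent database. For self-join-free conjunctive queries under primary keys, this problem is known to be first-order definable, **L**-complete or **coNP**-complete. Hannula and Wijsen added unary foreign keys and identified the first-order definable problems, which left the complexity of the remaining ones undetermined. We complete the classification. For every self-join-free Boolean conjunctive query and every set of unary foreign keys about it, consistent query answering under symmetric-difference repairs is first-order definable or complete for **L**, **NL**, **P** or **coNP**. The case that applies can be determined in polynomial time.

## 1 Introduction

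The subject of this article is the data complexity of consistent query answering in the presence of both primary and foreign keys. Consistent query answering was introduced by Arenas, Bertossi and Chomicki [1]. A *repair* of a database is a consistent database whose symmetric difference with it is minimal under inclusion. The task is to decide whether a query holds in all repairs.

Each of the two kinds of constraints is well understood in isolation. For primary keys, a line of work begun by Fuxman and Miller [4] led to the trichotomy of Koutris and Wijsen [10, 11]: for a self-join-free Boolean conjunctive query the problem is in **FO**, **L**-complete or **coNP**-complete. Foreign keys are inclusion dependencies. Under these alone, every database has a unique largest consistent subset [3], and consistent answers to conjunctive queries can be computed in polynomial time [2].

The combination is harder to analyse, because a repair may insert a tuple to satisfy a foreign key, and this can oblige it to keep other tuples. Hannula and Wijsen [8] introduced the problem $\mathrm{Cert}(q,FK)$, where $q$ is a self-join-free Boolean conjunctive query and $FK$ is a set of unary foreign keys about $q$. They characterized the cases in **FO** and showed that all others are **L**-hard or **NL**-hard. They also exhibited an **NL**-complete and a **P**-complete case. Their results do not determine which problems outside **FO** are tractable, or whether a dichotomy between **P** and **coNP**-complete holds.

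We settle both questions. Every problem $\mathrm{Cert}(q,FK)$ is in **FO** or complete for one of **L**, **NL**, **P** and **coNP**, according to explicit syntactic conditions (Theorem 10 and Corollary 11). Foreign keys turn out to be a source of intractability in their own right. Consider the star join
$$\{N(x;c,y,z),\ O_1(y),\ O_2(z)\},$$
where $x$ is the key of $N$ and $c$ is a constant. Under primary keys alone it is in **FO**. It becomes **coNP**-complete once the last two columns of $N$ are declared to reference $O_1$ and $O_2$.

We first show that it suffices to consider insertions into unary relations. The conditions for **coNP**-hardness then describe the ways in which two such insertions can be acceptable separately but not together. When these conditions fail, the acceptable sets of insertions are, after preprocessing, closed under union. The largest one can be computed in polynomial time, and in some cases by a reachability test.

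We use the trichotomy of [10, 11] as a black box. Our notions of obedience and interference are adapted from [8], and our proof also recovers the decidability of membership in **FO** established there. Union closure, the test for a path to a cycle, and the reduction from monotone circuits adapt techniques that Hannula and Hella [7] used for the largest subrelation satisfying given inclusion dependencies.

## 2 Preliminaries

**FO** denotes the class of first-order definable problems. Hardness for **L** refers to first-order reductions, and hardness for larger classes to logarithmic-space reductions. We use that **NL** is closed under complement [9, 13].

### 2.1 Primary Keys

Each relation name has a nonempty initial segment of *key positions*. We write atoms as $R(\bar s;\bar t)$, with the key to the left of the semicolon. Terms are variables or constants, and a *fact* is an atom without variables. An *instance* is a finite set of facts.

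A *query* $q$ is a finite set of atoms with pairwise distinct relation names. We identify an atom of $q$ with its relation name, and consider only instances over these names. A *position* is a pair $p=(R,i)$. It *holds* the $i$th term of the atom $R$, and $f[p]$ is the $i$th entry of an $R$-fact $f$. We write $\mathrm{vars}(F)$ for the variables of $F$ and $\mathrm{key}(F)$ for those at key positions. A *match* in an instance $D$ is a valuation $\theta$ with $\theta(q)\subseteq D$.

Two facts are *key-equal* if they have the same relation name and key. They *conflict* if they are key-equal and distinct. A *block* of $D$ is a maximal set of key-equal facts, and a *key repair* selects one fact from each block. The instance $D$ is *certain* for $q$ if every key repair has a match. The problem $\mathrm{Cert}(q)$ is to decide this.

For a set $X$ of variables, $X^{+,q}$ is the least superset of $X$ that includes $\mathrm{vars}(F)$ whenever it includes $\mathrm{key}(F)$, for $F\in q$. Put $F^+=\mathrm{key}(F)^{+,q\setminus\{F\}}$. A *path in $q$* is a nonempty sequence of variables in which consecutive members occur together in an atom of $q$.

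An atom $F$ *attacks* a variable $y$ if some path in $q$ from a variable of $F$ to $y$ avoids $F^+$. It attacks an atom $F'\neq F$ if it attacks a variable of $F'$. This attack is *strong* if $\mathrm{key}(F')\not\subseteq\mathrm{key}(F)^{+,q}$. The attacks between atoms form the *attack graph*, and a cycle is strong if it contains a strong attack. Unary atoms attack nothing.

**Theorem 1** ([10, 11]). *$\mathrm{Cert}(q)$ is in **FO** if the attack graph of $q$ is acyclic, **L**-complete if it has a cycle but no strong cycle, and **coNP**-complete if it has a strong cycle.*

We need two further facts about key repairs.

**Lemma 2.** *Suppose that $B$ contains every non-unary fact of $A$, and that every match in $B$ is a match in $A$. If $A$ is not certain, then neither is $B$.*

*Proof.* Let $r$ be a key repair of $A$ without a match. Extend its non-unary facts to a key repair $r'$ of $B$, and suppose that $\theta$ is a match in $r'$. Each $\theta(F)$ lies in $A$, so $r$ has a fact key-equal to it. That fact is unary or belongs to $r'$, so it equals $\theta(F)$. Thus $\theta$ is a match in $r$, a contradiction. ∎

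For $z\in\mathrm{vars}(q)$, let $\mathrm{val}_z(r)$ be the set of values $\theta(z)$ of matches $\theta$ in $r$. The next lemma is a variant of the frugal repair argument of [10].

**Lemma 3.** *Suppose that $D$ has no conflicting $F$-facts for any atom $F$ that attacks $z$. Then $D$ has a key repair $s$ with $\mathrm{val}_z(s)\subseteq\mathrm{val}_z(r)$ for all key repairs $r$.*

*Proof.* It suffices to handle two key repairs $r_1,r_2$. Among the key repairs $s$ with $\mathrm{val}_z(s)\subseteq\mathrm{val}_z(r_1)$, choose one that maximizes $|s\cap r_2|$. We show that every match in $s$ is a match in $r_2$.

Suppose that $\theta$ is a match in $s$ with $\theta(F)\notin r_2$. Then $F$ does not attack $z$. Obtain $s'$ from $s$ by replacing $\theta(F)$ with the key-equal fact of $r_2$. Let $\mu$ be a match in $s'$ that uses the new fact. The valuations $\theta$ and $\mu$ agree on $\mathrm{key}(F)$ and map $q\setminus\{F\}$ into $s$, so they agree on $F^+$.

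Let $W$ be the set of variables attacked by $F$, and let $\lambda$ equal $\theta$ on $W$ and $\mu$ elsewhere. The atom $F$, and every atom with a variable in $W$, has all its variables in $W\cup F^+$. So $\lambda$ maps these atoms as $\theta$ does, and the others as $\mu$ does. Hence $\lambda$ is a match in $s$ with $\lambda(z)=\mu(z)$. It follows that $\mathrm{val}_z(s')\subseteq\mathrm{val}_z(s)$, contrary to the choice of $s$. ∎

### 2.2 Foreign Keys

We follow [8]. A *unary foreign key* is an expression $p\to S$, where $p=(R,i)$ is a position and $S$ has a single key position. We also write it as $R[i]\to S$. An instance satisfies it if for each $R$-fact $f$ there is an $S$-fact with key $f[p]$. A set $FK$ of such foreign keys is *about* $q$ if it mentions only relation names of $q$ and, for each $p\to S$ in $FK$, the position $p$ holds the key term of $S$. Cyclic foreign keys and composite primary keys are allowed.

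An instance is *consistent* if it is conflict-free and satisfies $FK$. Write $r\preceq_D s$ if $D\oplus r\subseteq D\oplus s$, where $\oplus$ is symmetric difference. A *repair* of $D$ is a $\preceq_D$-minimal consistent instance. The problem $\mathrm{Cert}(q,FK)$ asks whether every repair of $D$ has a match.

Let $\mathrm{ref}(p)$ be the set of atoms reachable from $p$ by a chain $p\to S_1$, $S_1[1]\to S_2,\dots$ of foreign keys. All of them have as key the term held by $p$. A fact $f$ makes at $p$ the *references* $(S,f[p])$ for $S\in\mathrm{ref}(p)$. An instance *meets* $(S,a)$ if it has an $S$-fact with key $a$. Thus an instance satisfies $FK$ exactly when it meets all references of its facts.

**Lemma 4.** *Let $r$ be a repair of $D$ and let $C\subseteq D$. If $C\cup(r\cap D)$ is conflict-free and $r\cup C$ meets all references of facts in $C$, then $C\subseteq r$.*

*Proof.* Add $C$ to $r$ and delete the facts that conflict with $C$. The deleted facts are outside $D$, and each is replaced by a key-equal fact. The result is consistent and $\preceq_D r$, so it equals $r$. ∎

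## 3 Guards

In this section we replace foreign keys by a simpler mechanism in which only unary facts are inserted.

**Definition 5.** A *guard function* $G$ for $q$ assigns to each non-key position $p$ a set $G(p)$ of unary atoms of $q$ that hold the same term as $p$. The *guard facts* of a fact $f$ at $p$ are the facts $O(f[p])$ for $O\in G(p)$.

An *extension* of $D$ is an instance $E\supseteq D$ such that $E\setminus D$ consists of unary facts. A fact of $E$ is *available* if all its guard facts are in $E$, and $\mathrm{av}(E)$ is the set of available facts. A *refutation* of $D$ is a pair $(E,r)$, where $E$ is an extension and $r$ is a key repair of $\mathrm{av}(E)$ without a match. The problem $\mathrm{Cert}(q,G)$ asks whether $D$ has no refutation.

Adding facts with constants outside $D$ never helps a refutation. Hence $\mathrm{Cert}(q,G)$ is in **coNP**.

### 3.1 From Foreign Keys to Guards

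Fix $q$ and a set $FK$ about $q$.

**Definition 6.** The *obedient* atoms are defined inductively. An atom with a single key position is obedient if, for each of its non-key positions $p$,

- $p$ holds a variable whose other occurrences in $q$ are all keys of atoms in $\mathrm{ref}(p)$, and
- all atoms in $\mathrm{ref}(p)$ are obedient.

The *rank* of an obedient atom is the stage at which it enters the induction. Variables at non-key positions of obedient atoms are *hidden*. An obedient atom is *inner* if its key is hidden, and a *root* otherwise. Atoms that are not obedient are *core* atoms.

Core atoms are not unary and contain no hidden variables. Let $q^\flat$ consist of the core atoms and a new unary atom $\hat O(t)$ for each root $O$ with key $t$. For a non-key position $p$ of a core atom, put
$$G^\flat(p)=\{\hat O : O\in\mathrm{ref}(p)\text{ is obedient}\}.$$

**Proposition 7.** *$\mathrm{Cert}(q,FK)$ and $\mathrm{Cert}(q^\flat,G^\flat)$ are first-order reducible to each other.*

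*Proof.* By recursion on rank, call a fact $f\in D$ of an obedient atom *solid* if every reference that $f$ makes at a non-key position is met by a solid fact of $D$. Let $D^\flat$ consist of the core facts of $D$ and the facts $\hat O(a)$ such that $O$ is a root and $D$ has a solid $O$-fact with key $a$.

The map $D\mapsto D^\flat$ is first-order. It also has a first-order right inverse. For a fixed constant $e$, replace each $\hat O(a)$ by $O(a;e,\dots,e)$, and add $S(e;e,\dots,e)$ for each inner atom $S$. So it suffices to prove that $D$ has a repair without a match if and only if $D^\flat$ has a refutation. We begin with two observations.

(A) *Every repair $r$ of $D$ meets the references that solid facts make at non-key positions.*

We use induction on rank. Let $f$ be solid and $p$ a non-key position of $f$. Form $C$ by taking one solid fact for each reference of $f$ at $p$ that $r$ does not meet. The references of $C$ at key positions are again references of $f$ at $p$. Its other references are met in $r$ by induction. Lemma 4 gives $C\subseteq r$, so $C=\emptyset$.

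(B) *Let $r$ be consistent and let $\theta$ be a valuation of the non-hidden variables. If $\theta$ maps the core atoms into $r$, and $r$ meets $(O,\theta(t))$ for every root $O$ with key $t$, then $r$ has a match.*

Treat the obedient atoms in order of decreasing rank. When $O$ is treated, its key has a value and $r$ has an $O$-fact with that key. For a root this is assumed, and for an inner atom it follows from a reference made by an atom treated earlier. The non-key positions of $O$ hold distinct variables that have no value yet, so $\theta$ can be extended to map $O$ to this fact.

**From repairs to refutations.** Let $r$ be a repair of $D$ without a match. Obtain $E$ from $D^\flat$ by adding $\hat O(a)$ whenever $O$ is a root and $r$ meets $(O,a)$. The core facts of $r\cap D$ are available in $E$. Extend them to a key repair $s$ of $\mathrm{av}(E)$.

Suppose that $\theta$ is a match of $q^\flat$ in $s$. Let $C$ consist of the images of the core atoms, together with one solid $O$-fact with key $\theta(t)$ for each root $O$ with key $t$ such that $r$ does not meet $(O,\theta(t))$. These solid facts exist because $\hat O(\theta(t))\in E$. The set $C\cup(r\cap D)$ is conflict-free. Since $FK$ is about $q$, the references of the core facts in $C$, and those made by the root facts at their keys, are met in $r\cup C$. The remaining references are met by (A). So $C\subseteq r$ by Lemma 4, and $r$ has a match by (B). This contradiction shows that $(E,s)$ is a refutation.

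**From refutations to repairs.** Let $(E,s)$ be a refutation of $D^\flat$. Let $\rho$ be the set of core facts $f\in s$ such that $\hat O(f[p])\in E$ for all positions $p$ of $f$, including key positions, and all obedient $O\in\mathrm{ref}(p)$.

We complete $\rho$ by a finite chase that reuses its invented values, in the manner of [12]. Take new constants $\bot_{p,j}$, called *nulls*, for all non-key positions $p$ and all residues $j$ modulo $|q|+1$. The *default fact* for $(S,a)$ has key $a$ and entry $\bot_{p,j}$ at each non-key position $p$. Its *level* $j$ is $i+1$ if $a$ is a null $\bot_{p',i}$, and $0$ otherwise.

Let $M$ be the least superset of $\rho$ that contains the default fact for every reference of a fact in $M$ that $\rho$ does not meet. Then $M$ is finite and consistent. By induction on its construction:

(C) *The null $\bot_{p,j}$ occurs in $M$ only at $p$ and as the key of atoms in $\mathrm{ref}(p)$.*

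(D) *If $M$ meets $(O,a)$, where $O$ is obedient and $a$ is not a null, then $O$ is a root and $\hat O(a)\in E$.*

For (D), note that every reference to a non-null value is already made by a fact of $\rho$.

Choose a repair $r\preceq_D M$, so that $\rho\subseteq r\subseteq D\cup M$. Every fact of an obedient atom in $r\cap D$ is solid. This follows by induction on rank: its non-key references go to inner atoms at non-null values, so by (D) they are met in $r\cap D$. Together with (D), this gives
$$\hat O(a)\in E\quad\text{whenever $O$ is a root, $a$ is not a null, and $r$ meets $(O,a)$.}\tag{1}$$
By (1), every core fact $f\in r\cap D$ is available in $E$, and the fact of $s$ key-equal to $f$ belongs to $\rho$. Since $\rho\subseteq r$, that fact is $f$. Hence $f\in s$.

Suppose that $\theta$ is a match of $q$ in $r$. We claim that no core atom $S$ is mapped to a default fact. Otherwise, by (C), every non-key position of $S$ satisfies the first condition of Definition 6. As $S$ is not obedient, some non-key position $p$ of $S$ has a core atom $T\in\mathrm{ref}(p)$. The key of $\theta(T)$ is the null at $p$, so $\theta(T)$ is a default fact whose level exceeds that of $\theta(S)$ by one. Repeating the argument, we return to some atom after at most $|q|$ steps. This is impossible modulo $|q|+1$.

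Thus $\theta$ maps the core atoms into $r\cap D$, and hence into $s$. Let $O$ be a root with key $t$. If $\theta(t)=\bot_{p,j}$, then $p$ holds $t$ by (C). As $t$ is not hidden, $p$ belongs to a core atom, whose image has no nulls. So $\theta(t)$ is not a null, and $\hat O(\theta(t))\in s$ by (1). Therefore $\theta$ is a match of $q^\flat$ in $s$, a contradiction. ∎

### 3.2 Components

A pair $(q,G)$ is *basic* if $q\ne\emptyset$, every atom has a variable in its key, and any two variables are joined by a path. Starting from $(q^\flat,G^\flat)$, apply the following steps in some fixed order for as long as possible.

1. If $F=O(c)$ is a unary atom without variables, delete it from the query and from all guard sets.
2. If $F$ is a non-unary atom with $\mathrm{key}(F)=\emptyset$, delete it, and replace each $x\in\mathrm{vars}(F)$ throughout by a new constant $c_x$.

The connected components of the remaining query, with their guard functions, are basic pairs. We call them the *components* of $(q,FK)$.

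**Proposition 8.** *For each component $(q',G')$, the problem $\mathrm{Cert}(q',G')$ is first-order reducible to $\mathrm{Cert}(q,FK)$. If all these problems belong to one of the classes **FO**, **L**, **NL**, **P**, **coNP**, then $\mathrm{Cert}(q,FK)$ belongs to it too.*

*Proof.* By Proposition 7, it suffices to check both assertions for each step, leading from $(q,G)$ to $(q',G')$, and for the final splitting.

*Step 1.* If $F\notin D$, then $D$ has a refutation. Suppose that $F\in D$. Adding $O(a)$ to an extension, for all constants $a$ of $D$, makes available only facts with an entry other than $c$ at a position that holds $c$. These lie in no match. By Lemma 2, we may therefore assume that refutations contain all these facts $O(a)$. So $D$ has a refutation if and only if $D$ without its $O$-facts has one for $(q',G')$. The converse reduction adds $F$.

*Step 2.* Let $B$ be the set of $F$-facts of $D$ with the key of $F$. If no fact of $B$ is available in $D$, then $D$ has a refutation. If some fact of $B$ is not of the form $\theta(F)$, we obtain a refutation by making it available and selecting it.

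Otherwise every refutation selects some $f=\theta(F)\in B$. Form $D_f$ by adding the guard facts of $f$, deleting all $F$-facts, and interchanging $\theta(x)$ and $c_x$ at the positions that hold $x$, for each $x\in\mathrm{vars}(F)$. Then $D$ has a refutation if and only if some $D_f$ has one for $(q',G')$. All five classes are closed under this kind of reduction.

Conversely, given an instance $D'$ for $q'$, add the fact $f$ obtained from $F$ by replacing each $x$ with $c_x$. The guard facts of $f$ are atoms of $q'$. If $D'$ lacks one of them, both instances have refutations. Otherwise $(D'\cup\{f\})_f=D'$.

*Splitting.* Guards do not connect different components. So $D$ has a refutation if and only if its restriction to some component has one. To reduce from a component, add a fixed image of all the other components. ∎

## 4 Complexity of Consistent Query Answering

It remains to classify basic pairs $(q,G)$. A position $p$ is *guarded* if $G(p)\neq\emptyset$, in which case it holds a variable. Let $G(F)$ be the union of the guard sets of the positions of $F$. A non-key position $p$ is *free* if it holds a variable whose other occurrences all lie in atoms of $G(p)$.

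**Definition 9.** A guarded position $p$ of an atom $N$ is a *bridge* if

- (B1) no path in $q\setminus\{N\}$ joins the variable at $p$ to a variable of $\mathrm{key}(N)$, and
- (B2) all other non-key positions of $N$ are free.

The other guarded positions are *interfering*. The pair $(q,G)$ is *hard* if one of the following holds.

- (H0) The attack graph of $q$ has a strong cycle.
- (H1) Two interfering positions have guard sets that are incomparable under inclusion.
- (H2) The variable at some interfering position $p$ is attacked by an atom $F$ with $G(p)\not\subseteq G(F)$.

If the pair is not hard and has interfering positions, then these all hold the same variable $z$, since (H1) fails. We call $z$ the *pivot*. Such a pair is *branching* if some atom has two guarded positions holding $z$, or some atom $N$ with a guarded position holding $z$ has $\mathrm{key}(N)\not\subseteq\{z\}^{+,q}$.

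**Theorem 10.** *Let $(q,G)$ be basic. If it is hard, then $\mathrm{Cert}(q,G)$ is **coNP**-complete. Otherwise $\mathrm{Cert}(q,G)$ is*

- *(a) in **FO** if there is no interfering position and the attack graph is acyclic,*
- *(b) **L**-complete if there is no interfering position and the attack graph has a cycle,*
- *(c) **NL**-complete if there is an interfering position and the pair is not branching,*
- *(d) **P**-complete if there is an interfering position and the pair is branching.*

The components and all the above conditions are computable in polynomial time. With Proposition 8 we obtain our main result.

**Corollary 11.** *For every self-join-free Boolean conjunctive query $q$ and every set $FK$ of unary foreign keys about $q$, the problem $\mathrm{Cert}(q,FK)$ is in **FO** or complete for **L**, **NL**, **P** or **coNP**. Its class is the largest that Theorem 10 assigns to a component, and is **FO** if there are no components. This class can be computed from $(q,FK)$ in polynomial time.*

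The table gives some examples, where $c$ is a constant. The fourth and fifth rows show that an additional foreign key can also make a problem easier.

| Query | Foreign keys | Complexity |
|---|---|---|
| $N(x;c,y),\ O(y;c)$ | $N[3]\to O$ | in **FO** |
| $R(x;y),\ S(y;x)$ | $R[2]\to S,\ S[2]\to R$ | **L**-complete |
| $N(y;y),\ O(y)$ | $N[2]\to O$ | **NL**-complete |
| $R(x;y),\ N(y;y),\ O(y)$ | $N[2]\to O,\ R[2]\to O$ | **P**-complete |
| $R(x;y),\ N(y;y),\ O(y)$ | $N[2]\to O$ | **coNP**-complete, by (H2) |
| $N(x;c,y,z),\ O_1(y),\ O_2(z)$ | $N[3]\to O_1,\ N[4]\to O_2$ | **coNP**-complete, by (H1) |

The rest of this section proves Theorem 10.

### 4.1 Bridges

Throughout this subsection the pair is not hard. For a bridge $p$ of $N$ holding $y$, let $Q_p$ be the set of atoms of $q\setminus\{N\}$ that have a variable joined to $y$ by a path in $q\setminus\{N\}$. Note that $G(p)\subseteq Q_p$.

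**Lemma 12.** *Let $p$ be a bridge of $N$ holding $y$.*

- *(a) The only occurrence of a variable of $Q_p$ outside $Q_p$ is that of $y$ at $p$.*
- *(b) Every attack within the query $Q_p$ is an attack in $q$. An attack between atoms of $Q_p$ that is strong in $Q_p$ is strong in $q$.*
- *(c) $N$ attacks every variable of $Q_p$, and no atom of $Q_p$ attacks $y$.*
- *(d) If an atom of $Q_p$ has a bridge $p'$, then $p'$ does not hold $y$, and $Q_{p'}\subsetneq Q_p$.*

*Proof.* Part (a) follows from (B1) and (B2). It implies that every atom outside $Q_p$ has a key variable outside $\mathrm{vars}(Q_p)$. So these atoms do not contribute to closures of subsets of $\mathrm{vars}(Q_p)$, which gives (b).

Every atom of $Q_p$ has a key variable, so $N^+$ is disjoint from $\mathrm{vars}(Q_p)$. Hence $N$ attacks all variables of $Q_p$. If $F\in Q_p$ attacked $y$, then $F$ and $N$ would attack each other. The attack on $N$ would be strong, since $\mathrm{key}(F)^{+,q}\subseteq\mathrm{vars}(Q_p)$. This would give (H0), so (c) holds.

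For (d), let $p'$ belong to $N'\in Q_p$. By (c), $N'$ attacks all variables of $Q_{p'}$ but not $y$. So $y\notin\mathrm{vars}(Q_{p'})$, and (a) yields $Q_{p'}\subseteq Q_p\setminus\{N'\}$. ∎

**Lemma 13.** *Suppose that there is a pivot $z$.*

- *(a) The guard sets of the guarded positions holding $z$ form a chain. If $H$ is the largest of them, then every atom that attacks $z$ has a position with guard set $H$.*
- *(b) If $p$ is a bridge and some atom of $Q_p$ has an interfering position, then $p$ holds $z$.*

*Proof.* As (H1) fails, the guard sets of the interfering positions form a chain. As (H2) fails, every atom $F$ that attacks $z$ has all these sets included in $G(F)$, and so contains $z$. This proves (a) if no bridge holds $z$.

Suppose that a bridge $p$ of $N$ holds $z$. By Lemma 12, it is the only such bridge, and $N$ is the only atom that both contains and attacks $z$. Since $z$ occurs just once in $N$, the set $G(p)$ includes all interfering guard sets. So (a) holds with $H=G(p)$.

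In (b), the atom of $p$ attacks $z$ by Lemma 12(c), and hence contains $z$. Now apply Lemma 12(a). ∎

**Lemma 14.** *Let $p$ be a bridge such that no atom of $Q_p$ has a guarded position. Let $q'=q\setminus G(p)$, and let $G'$ be $G$ with the guard set of $p$ emptied. Then $(q',G')$ is basic and falls under the same case of Theorem 10 as $(q,G)$. Moreover, $\mathrm{Cert}(q,G)$ reduces to $\mathrm{Cert}(q',G')$ by a logarithmic-space reduction, which is first-order if the attack graph of $q$ is acyclic.*

*Proof.* Let $p$ belong to $N$ and hold $y$. Deleting the unary atoms $G(p)$ does not affect paths, closures, or attacks among the other atoms. It does not change which positions are free. No guarded position other than $p$ holds $y$. The first assertion follows.

For a constant $b$ of $D$, let $D^b$ consist of the facts of $D$ for the atoms of $Q_p\setminus G(p)$ and the facts $O(b)$ for $O\in G(p)$. Call $b$ *safe* if $D^b$ is not certain for $Q_p$. By Theorem 1 and Lemma 12(b), safety is in **L**, and in **FO** if the attack graph of $q$ is acyclic. Apply Lemma 3 to $Q_p$, the variable $y$ and the union of all $D^b$, as Lemma 12(b,c) permits. It yields a key repair $s$ such that $\mathrm{val}_y(s)$ contains no safe constant.

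Form $D'$ as follows. Keep an $N$-fact $f$ only if $f[p]$ is safe or $D$ contains the guard facts of $f$ at $p$. Then delete the facts for the atoms of $G(p)$. A refutation of $D'$ becomes a refutation of $D$ once we restore the deleted facts and add $O(b)$ for all $O\in G(p)$ and all safe $b$.

Conversely, let $(E,r)$ be a refutation of $D$. Extend $D'$ to $E'$ by the unary facts of $E$ for atoms outside $Q_p$. Define a key repair $r'$ of $\mathrm{av}(E')$ as follows. On $Q_p\setminus G(p)$ it agrees with $s$. Outside $Q_p\cup\{N\}$ it agrees with $r$. From each $N$-block it selects, if possible, a fact with a safe entry at $p$.

Suppose that $\mu$ is a match of $q'$ in $r'$. Then $\mu(y)$ is not safe, by the choice of $s$. Hence $\mu(N)$ is available in $E$, and $r$ has a fact $f$ key-equal to it. The constant $b=f[p]$ is not safe, since otherwise $f\in\mathrm{av}(E')$ and $r'$ would have selected a fact with a safe entry. As $r$ includes a key repair of $D^b$, it has a match of $Q_p$ that sends $y$ to $b$.

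Extend this match by the entries of $f$ on the other non-key variables of $N$, and by $\mu$ on all remaining variables. By (B2) and Lemma 12(a), this is well defined and maps $N$ to $f$. The atoms other than $N$ that contain those other non-key variables are mapped to guard facts of $f$. The remaining atoms outside $Q_p$ are mapped as by $\mu$, and so into $r$. We obtain a match of $q$ in $r$, a contradiction. ∎

Suppose that some bridge $p$ has no interfering position in $Q_p$. By Lemma 12(d), such a bridge with minimal $Q_p$ satisfies the hypothesis of Lemma 14. Apply that lemma for as long as possible. There are two outcomes.

- If there is no interfering position, then no guarded position remains. The resulting problem is $\mathrm{Cert}(q')$, and Theorem 1 gives the upper bounds in Theorem 10(a) and (b).
- If there is a pivot $z$, then by Lemma 13(b) all remaining guarded positions hold $z$. This case is treated in Section 4.3.

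### 4.2 Hardness

**Lemma 15.** *$\mathrm{Cert}(q,G)$ is **L**-hard if the attack graph has a cycle, and **coNP**-hard if it has a strong cycle.*

*Proof.* Let $q^-$ consist of the non-unary atoms of $q$. It has the same variables, the same cycles and the same strong cycles as $q$. Given an instance for $q^-$, fill every unary relation with all its constants. This reduces $\mathrm{Cert}(q^-)$ to $\mathrm{Cert}(q,G)$, and Theorem 1 applies. ∎

The remaining reductions share one construction. A *cell* is a set of facts of the form $\theta(F)$ with $F\in q$, where the valuations take values private to the cell and not occurring in $q$. Some unary facts of a cell may be declared *withheld*.

Let $p$ be an interfering position of $N$, let $\theta(N)$ belong to a cell $K$, and let $b$ be a private constant of another cell $K'$. The *link from $\theta(N)$ through $p$ to $b$* is the $N$-fact with the key of $\theta(N)$, the entry $b$ at $p$, and distinct new constants at the other non-key positions. It *starts* in $K$ and *ends* in $K'$.

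The instance $D$ of a reduction consists of the facts of the cells that are not withheld, the links, and the guard facts of the links at their new constants. Let $D^*$ be $D$ together with the withheld facts.

**Lemma 16.** *Suppose that, for each cell $K$ in which a link starts, all links that start or end in $K$ have the same relation name. Then every match in $D^*$ lies within one cell.*

*Proof.* Suppose that a match $\mu$ maps $N$ to a link through $p$ that starts in $K$. The new constant at another non-key position $p'$ occurs only there and in the guard facts at $p'$. So every such $p'$ is free, and (B2) holds.

Since $p$ is interfering, (B1) fails. Thus a path in $q\setminus\{N\}$ leads from a key variable of $N$, whose value is private to $K$, to the variable at $p$, whose value is not. Some atom $N'\neq N$ on this path is mapped to a fact with values of both kinds at its variables. That fact must be a link that starts or ends in $K$, contrary to the hypothesis.

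So no match uses a link. The claim follows because $q$ is connected and every variable occurs in a non-unary atom. ∎

**Lemma 17.** *If (H1) or (H2) holds, then $\mathrm{Cert}(q,G)$ is **coNP**-hard.*

*Proof.* We reduce from satisfiability of CNF formulae in which each clause has only positive or only negative literals. This problem is **NP**-complete [5]. We fix interfering positions $p^+,p^-$ of atoms $N^+,N^-$. Each propositional variable $v$ gets a cell $K_v$ with constants $b_v^+,b_v^-$ and exactly two withheld facts $o_v^+,o_v^-$.

*Under (H1)*, let $p^+,p^-$ have incomparable guard sets, and choose $O^+\in G(p^+)\setminus G(p^-)$ and $O^-\in G(p^-)\setminus G(p^+)$. Put $K_v=\theta(q)$. Let $b_v^\pm$ be the value of the variable at $p^\pm$, and let $o_v^\pm=O^\pm(b_v^\pm)$.

*Under (H2)*, let $p^+=p^-=p$ hold $z$, let $F$ attack $z$, and choose $O\in G(p)\setminus G(F)$. Put $K_v=\theta(q)\cup\theta'(q)$, where $\theta$ and $\theta'$ agree exactly on $F^+$. The only conflict in $K_v$ is between $\theta(F)$ and $\theta'(F)$. Let $b_v^+=\theta(z)$, $b_v^-=\theta'(z)$ and $o_v^\pm=O(b_v^\pm)$.

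Each clause $C$ gets a cell $\theta_C(q)$ with nothing withheld. If $C$ is positive, we add a link from $\theta_C(N^+)$ through $p^+$ to $b_v^+$ for each $v$ in $C$. Negative clauses are treated in the same way with $N^-$, $p^-$ and $b_v^-$. Lemma 16 applies, and a link through $p^\pm$ to $b_v^\pm$ is available exactly when $o_v^\pm$ has been added.

Let $(E,r)$ be a refutation. If $E$ contained both $o_v^+$ and $o_v^-$, then all of $K_v$ would be available and $r$ would have a match in it. So $E$ contains at most one of them. Each $\theta_C(q)$ is available, so $r$ must select a link that starts in it. Hence the formula is satisfied by making $v$ true exactly when $o_v^+\in E$.

Conversely, given a satisfying assignment, add $o_v^+$ for each true $v$ and $o_v^-$ for each false $v$. In each clause cell, select the link of a true literal. This excludes matches in clause cells. Under (H1), each $K_v$ lacks a unary fact and has no match.

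Under (H2), suppose by symmetry that $o_v^+$ was added. Select $\theta'(F)$, which is available because $O\notin G(F)$. A match within $K_v$ would send $z$ to $\theta(z)$. Following a path from $z$ to $F$ that avoids $F^+$, we see that it would map each atom on the path, and finally $F$, as $\theta$ does. But $\theta(F)$ is not selected. By Lemma 16, any key repair extending these selections gives a refutation. ∎

**Lemma 18.** *Suppose that the pair is not hard and has a pivot $z$. Then $\mathrm{Cert}(q,G)$ is **NL**-hard, and it is **P**-hard if the pair is branching.*

*Proof.* We reduce from the value problem for monotone circuits in which every gate has two distinct children and the output is a gate. This problem is **P**-complete [6]. With OR gates only, it is reachability in acyclic graphs and hence **NL**-complete. We construct an instance that has a refutation exactly when the circuit outputs true.

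By Lemma 13(a), some unary atom $O$ belongs to the guard sets of all guarded positions holding $z$. Choose an interfering position $p$ of an atom $N$. If the pair is branching, we can make this choice so that one of the following holds.

1. $N$ has a second guarded position $p'$ holding $z$.
2. $\mathrm{key}(N)\not\subseteq\{z\}^{+,q}$.
3. A bridge $p_0$ of an atom $N_0$ holds $z$. Then $N\in Q_{p_0}$ and $\mathrm{key}(N_0)\not\subseteq\{z\}^{+,q}$.

Each node $g$ gets a cell built from a valuation $\theta$. Put $c_g=\theta(z)$. The fact $O(c_g)$ is withheld unless $g$ is the output. All links go through $p$, and $h,h'$ denote the children of a gate.

- A true input has only the unary facts of $\theta(q)$. A false input has $\theta(q)$.
- An OR gate has $\theta(q)$, with links from $\theta(N)$ to $c_h$ and to $c_{h'}$.
- An AND gate in case 1 has $\theta(q)$ and one link from $\theta(N)$ to $c_h$, modified to have $c_{h'}$ at $p'$. This fact lies in no match, because $c_h\neq c_{h'}$.
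- An AND gate in case 2 has the conflict-free set $\theta(q)\cup\theta'(q)$, where $\theta$ and $\theta'$ agree exactly on $\{z\}^{+,q}$. There are links from $\theta(N)$ to $c_h$ and from $\theta'(N)$ to $c_{h'}$. These lie in different blocks.
- An AND gate in case 3 has $\theta(q)\cup\theta'(q)\cup\mu(q)\cup\mu'(q)$. Here $\theta,\theta'$ are as in case 2, and $\mu,\mu'$ are obtained from them by giving the variables of $Q_{p_0}$ new values, different for $\mu$ and $\mu'$. The only conflicts in the cell are between $\theta(N_0)$ and $\mu(N_0)$, and between $\theta'(N_0)$ and $\mu'(N_0)$. We also withhold $O(\mu(z))$ and $O(\mu'(z))$. There are links from $\mu(N)$ to $c_h$ and from $\mu'(N)$ to $c_{h'}$.

All links are $N$-facts and the modified links lie in no match, so the conclusion of Lemma 16 holds.

Let $(E,r)$ be a refutation, and call $g$ *lit* if $O(c_g)\in E$. A link is available only if every node to which it leads is lit. If $g$ is lit and is not a true input, then $\theta(q)$ is available, and $r$ must omit one of its facts. Therefore no false input is lit, a lit OR gate has a lit child, and a lit AND gate in case 1 has two lit children. In case 2 we get two lit children by applying the argument to both $\theta$ and $\theta'$.

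In case 3, $r$ must replace $\theta(N_0)$ by $\mu(N_0)$. This requires $O(\mu(z))\in E$. Then $\mu(q)$ is available, so $r$ must replace $\mu(N)$ by its link, and $h$ is lit. Likewise $h'$ is lit. By induction every lit node is true, and the output is lit.

Conversely, suppose that the output is true. Add the withheld facts in the cells of all true nodes. The cells of false nodes then contain no $O$-fact, and the cells of true inputs contain no $N$-fact. At a true OR gate select a link to a true child. At a true AND gate select its links, and in case 3 also $\mu(N_0)$ and $\mu'(N_0)$.

Except in case 3, no $N$-fact of the cell of a true gate remains. In case 3, a match within the cell would send $z$ to $\mu(z)$ or $\mu'(z)$. It would then need $\mu(N)$ or $\mu'(N)$, and neither is selected. So any key repair extending these selections gives a refutation. ∎

### 4.3 Membership

We finally prove the upper bounds in Theorem 10(c) and (d). By Section 4.1, we may assume that all guarded positions hold the pivot $z$. Let their guard sets be $G_1\subsetneq\dots\subsetneq G_k=H$, and put $G_0=\emptyset$. Let $U$ be the set of all unary atoms that hold $z$. An *attacker* is an atom that attacks $z$.

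Fix an instance $D$. For each constant $c$ of $D$, let $U(c)=\{O\in U:O(c)\in D\}$, and put
$$Z_0=\{c: U(c)=U\},\qquad Z=\{c:U(c)\cup H=U\}.$$
For $c\in Z_0$ let $\mathrm{low}(c)=\emptyset$. For $c\notin Z_0$ let $\mathrm{low}(c)=U(c)\cup G_i$, where $i$ is largest such that this set differs from $U$. Then $\mathrm{low}(c)\neq U$ for all $c$, and $H\not\subseteq\mathrm{low}(c)$ for $c\in Z$.

For $X\subseteq Z$, replace the facts of $D$ for the atoms of $U$ by the facts $O(c)$ such that either $c\in X$ and $O\in U$, or $c\notin X$ and $O\in\mathrm{low}(c)$. Let $D_X$ be the set of available facts of the resulting instance. It grows with $X$ and has the following properties, the second by Lemma 13(a).

- (E1) Every match $\theta$ in $D_X$ has $\theta(z)\in X$ and is a match in $D_{\{\theta(z)\}}$.
- (E2) If $F$ is an attacker and $\theta(z)\in Z\setminus X$, then $\theta(F)\notin D_X$.

Call $X$ *good* if $D_X$ is not certain for $q$. By (E1), the empty set is good.

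**Lemma 19.** *$D$ has a refutation if and only if some good set includes $Z_0$.*

*Proof.* If $X\supseteq Z_0$, then $D_X=\mathrm{av}(E)$ for an extension $E$ of $D$. This proves one direction.

Given a refutation $(E,r)$, let $X$ be the set of $c\in Z$ with $O(c)\in E$ for all $O\in U$. Then $X\supseteq Z_0$. Consider a fact of $\mathrm{av}(E)$ with an entry $c\notin X$ at a position with guard set $G_i$. If $c\notin Z$, then $G_i\subseteq H\subseteq\mathrm{low}(c)$. If $c\in Z\setminus X$, then $U(c)\cup G_i\neq U$, so again $G_i\subseteq\mathrm{low}(c)$. Thus $D_X$ contains all non-unary facts of $\mathrm{av}(E)$. By (E1), every match in $D_X$ is a match in $\mathrm{av}(E)$. So $X$ is good by Lemma 2. ∎

For $Y\subseteq X$, say that $X$ *avoids* $Y$ if $D_X$ has a key repair $r$ with $\mathrm{val}_z(r)\cap Y=\emptyset$. By (E1), $X$ is good exactly when it avoids itself. The next lemma is the key to both algorithms.

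**Lemma 20.** *If $X$ avoids $Y$ and $X'\subseteq X$ is good, then $X$ avoids $Y\cup X'$.*

*Proof.* Let $r$ witness that $X$ avoids $Y$, and let $r'$ be a key repair of $D_{X'}$ without a match. Extend $r'$ to a key repair $r^+$ of $D_X$ by using $r$ on the blocks that $r'$ does not intersect. Obtain $B$ from $D_X$ by keeping, for each attacker, only its facts in $r^+$. Every key repair of $B$ is a key repair of $D_X$. By Lemma 3, it suffices to find for each $c\in Y\cup X'$ a key repair of $B$ with no match sending $z$ to $c$.

If $c\in X'$, take $r^+$. Such a match would lie in $D_{X'}$ by (E1), and hence in $r'$.

If $c\in Y\setminus X'$, take $r^+$ on the attackers and $r$ on all other atoms. By (E2), such a match would use no attacker fact of $r'$. It would therefore lie in $r$, contrary to the choice of $r$. ∎

If $X_1$ and $X_2$ are good, then $X_1\cup X_2$ avoids $\emptyset$, and two applications of Lemma 20 show that it avoids itself. So the good sets are closed under union, and there is a largest good set $\nu$. By Lemma 19, $D$ has a refutation if and only if $Z_0\subseteq\nu$.

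**Lemma 21.** *The set $\nu$ is computable in polynomial time.*

*Proof.* To test whether $X$ avoids $Y$, delete from $D_X$ the facts $O(c)$ with $O\in U$ and $c\notin Y$, and solve $\mathrm{Cert}(q)$ on the result. This takes polynomial time by Theorem 1.

Start with $X=Z$. While $X$ is not good, find greedily an inclusion-minimal $Y\subseteq X$ that $X$ does not avoid, and replace $X$ by $X\setminus Y$. Each such $Y$ is nonempty, so there are at most $|Z|$ rounds.

The inclusion $\nu\subseteq X$ is invariant. Indeed, if $Y$ intersected $\nu$, then $X$ would avoid $Y\setminus\nu$ by minimality. By Lemma 20 it would avoid $(Y\setminus\nu)\cup\nu\supseteq Y$, a contradiction. The final set $X$ is good and includes $\nu$, so it equals $\nu$. ∎

**Lemma 22.** *If the pair is not branching, then deciding whether $c\in\nu$ is in **NL**.*

*Proof.* Each atom has at most one guarded position. The entry of a fact at that position is its *target*. List the atoms whose key is included in $\{z\}^{+,q}$ as $A_1,\dots,A_m$, in such a way that
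$$\mathrm{key}(A_i)\subseteq\{z\}\cup\mathrm{vars}(A_1)\cup\dots\cup\mathrm{vars}(A_{i-1}).$$
The list contains every atom with a guarded position, and in particular every attacker.

For distinct $c,c'\in Z$, an *exit from $c$ to $c'$* is a sequence $(f_1,\dots,f_\ell)$ of facts of $D_{\{c,c'\}}$ such that, for some valuation $\theta$ with $\theta(z)=c$,

- $f_i=\theta(A_i)$ for $i<\ell$, and
- $f_\ell$ is key-equal to $\theta(A_\ell)$ and has target $c'$.

A conflict-free instance that contains this exit has no match sending $z$ to $c$. By induction on $i$, such a match would map $A_i$ to $f_i$ for all $i\le \ell$, and so would send $z$ to $c'$. We derive two consequences.

(F1) *If there is an exit from $c$ to some $c'\in\nu$, then $c\in\nu$.*

The set $\nu\cup\{c\}$ avoids $\{c\}$, by any key repair that contains the exit. So it is good by Lemma 20.

(F2) *Suppose that each $c\in X$ has an exit to an element of $X$, and that the attacker facts of these exits form a conflict-free set. Then $X$ is good.*

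Extend this set to a key repair of the attacker facts of $D_X$, and discard the other attacker facts of $D_X$. For each $c\in X$, some key repair of the remaining instance contains the exit from $c$. Now apply Lemma 3.

Consider the directed graph whose vertices are the exits, labelled with their two endpoints. There is an edge from $w$ to $w'$ if $w$ ends where $w'$ starts and no fact of $w$ conflicts with a fact of $w'$. An exit is *final* if it ends at some $c'$ for which $\{c'\}$ is good. We claim that $c\in\nu$ if and only if $\{c\}$ is good or some exit from $c$ has a path to a final exit or to a cycle.

The graph has polynomial size and is first-order definable. Goodness of singletons is in **L** by Theorem 1. Hence the claim proves the lemma.

**Only if.** Let $r$ be a key repair of $D_\nu$ without a match. It suffices to show that, whenever $d\in\nu$ and $\{d\}$ is not good, $r$ contains an exit from $d$ to an element of $\nu$. Exits within $r$ never conflict, so following them leads to a final exit or to a cycle.

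Extend $r\cap D_{\{d\}}$ to a key repair $s$ of $D_{\{d\}}$. It has a match $\theta$, and $\theta(z)=d$. Atoms without guarded positions are mapped into $r$, but $\theta(q)\not\subseteq r$. So there is a least $\ell$ with $\theta(A_\ell)\notin r$. Let $f\in r$ be key-equal to $\theta(A_\ell)$. Then $f\notin D_{\{d\}}$, as otherwise $f\in s$. Hence $f$ has a target $d'\in\nu\setminus\{d\}$, and $(\theta(A_1),\dots,\theta(A_{\ell-1}),f)$ is the required exit.

**If.** For a path to a final exit, apply (F1) backwards along the path. Otherwise there is an infinite path $w_0,w_1,\dots$, where $w_i$ leads from $c_i$ to $c_{i+1}$ and $c_0=c$. Let $j\geq1$ be largest such that $c_0,\dots,c_{j-1}$ are distinct and the set $\rho$ of attacker facts of $w_0,\dots,w_{j-1}$ is conflict-free. If $c_j\in\{c_0,\dots,c_{j-1}\}$, then this set is good by (F2).

Otherwise some fact of $w_j=(f_1,\dots,f_\ell)$ conflicts with $\rho$. Let $f_t$ be the first such fact, and let it conflict with $g\in\rho$. Since $w_{j-1}$ and $w_j$ do not conflict, $g$ belongs to some $w_i$ with $i\le j-2$. Being an attacker fact, $g$ has a target, which is $c_i$ or $c_{i+1}$ and hence differs from $c_j$. So $(f_1,\dots,f_{t-1},g)$ is an exit from $c_j$ to an element of $\{c_0,\dots,c_{j-1}\}$, and it does not conflict with $\rho$. By (F2), the set $\{c_0,\dots,c_j\}$ is good. In both cases $c\in\nu$. ∎

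The condition $Z_0\subseteq\nu$ can thus be tested in **P**, and in **NL** if the pair is not branching. Both classes are closed under complement and under the reductions of Lemma 14. This gives the upper bounds in Theorem 10(c) and (d). Those in (a) and (b) were shown in Section 4.1, and membership in **coNP** was noted after Definition 5. The lower bounds are Lemmata 15, 17 and 18. The proof of Theorem 10 is complete.

## 5 Conclusion

We have determined the complexity of $\mathrm{Cert}(q,FK)$ for all self-join-free Boolean conjunctive queries and all sets of unary foreign keys about them. Foreign keys add exactly two levels, **NL** and **P**, to the trichotomy for primary keys. They also make some queries intractable that are first-order rewritable without them. In the new tractable cases, the insertions that permit a falsifying repair are, after preprocessing, closed under union, and the problem amounts to computing the largest such set.

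Our proof uses both standing assumptions of [8], namely that foreign keys are unary and that they are about the query. With composite foreign keys a guard concerns several variables at once, and we do not know whether the same five classes suffice. That case, and the case of foreign keys that are not about the query, remain open.
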